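\documentclass[a4paper]{amsart}
\usepackage{mathrsfs,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\one}{\mathbf 1}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\inprod}[2]{\left\langle #1,#2\right\rangle}

\begin{document}

\title{Angles in Hyperbolic Lattices via an Energy Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the effective equidistribution theorem of Risager
and Truelsen for angles in a hyperbolic lattice, and of their extension of a
theorem of Boca. The proof uses only calculus and the spectral gap, and it
lowers their exponent $11/12$ to $2/3$.
\end{abstract}

\maketitle

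\section{Introduction}

Let $\G\subset \mathrm{SL}_2(\R)$ be a discrete group whose quotient
$\G\backslash\HH$ of the upper half-plane has finite area $V$. Write $d$ for
the hyperbolic distance, and put
\begin{equation*}
  N_\G(R,z_0,z_1)=\#\{\g\in\G \mid d(z_0,\g z_1)\le R\}.
\end{equation*}
It is classical that $N_\G(R,z_0,z_1)\sim\kappa_\G\pi e^R/V$, where
$\kappa_\G=\#(\G\cap\{\pm I\})$. The size of the remainder depends on the
exceptional eigenvalues of the Laplacian on $\G\backslash\HH$, that is, those
in $(0,1/4)$. When there are none, Selberg's bound for it is $O(e^{2R/3})$; see
\cite{Good} and \cite[Theorem 12.1]{Iwaniec}. Throughout the paper $\lambda$
denotes the smallest exceptional eigenvalue, or $1/4$ if there is none, and we
define $s$ and $\alpha$ by
\begin{equation}\label{alpha}
  \lambda=s(1-s),\qquad \frac12\le s<1,\qquad \alpha=\frac{1+2s}{3}<1.
\end{equation}

Let $2\pi\varphi_{z_0,z_1}(\g)$ be the angle at $z_0$, measured
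counterclockwise, from the upward vertical to the geodesic ray through
$\g z_1$ (we take it to be $0$ if $\g z_1=z_0$). For an interval
$I\subset\R/\Z$ of length $\abs I$, put
\begin{equation*}
  N^I_\G(R,z_0,z_1)=\#\{\g\in\G \mid d(z_0,\g z_1)\le R,\
  \varphi_{z_0,z_1}(\g)\in I\}.
\end{equation*}
The equidistribution of these angles is due to Selberg (unpublished), Nicholls
\cite{Nicholls} and Good \cite{Good}. Risager and Truelsen
\cite[Theorem 1]{RT} obtained an exponentially small error term, uniformly in
$I$ and locally uniformly in the two points. We prove their theorem in the
following form.

\begin{theorem}\label{main}
Let $K\subset\HH$ be compact, and let $\alpha$ be given by \eqref{alpha}. As
$R\to\infty$,
\begin{equation*}
  \frac{N^I_\G(R,z_0,z_1)}{N_\G(R,z_0,z_1)}
  =\abs I+O\bigl(R^3e^{(\alpha-1)R}\bigr),
\end{equation*}
uniformly for $z_0,z_1\in K$ and for all intervals $I\subset\R/\Z$.
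\end{theorem}

Without exceptional eigenvalues we have $\alpha=2/3$, where \cite{RT} has
$11/12$. This is the exponent of Selberg's bound for the whole disc, and of
Good's bound for each fixed Fourier coefficient of the angular distribution.
Unlike those results, ours does not extract secondary main terms from the
exceptional eigenvalues.

The proof in \cite{RT} attaches a Poincar\'e series to each angular frequency
and continues it meromorphically. It then bounds the series by elliptic
regularity, shifts a contour, and sums over the frequencies with the
Erd\H{o}s--Tur\'an inequality. One can also count in sectors by using mixing on
$\G\backslash\mathrm{SL}_2(\R)$, following \cite{DRS,EM}; see \cite{BKS} for
groups of infinite covolume. The simplest effective argument known to us is
that of Gorodnik and Nevo \cite[\S3]{GN}, which gives the exponent $7/8$ when
there are no exceptional eigenvalues. Its counting step is short, but it rests
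on a quantitative mean ergodic theorem, obtained from the spectral transfer
principle and the Kunze--Stein phenomenon.

The proof below takes place on the surface. It needs no representation theory,
eigenfunction expansion, Fourier series or complex analysis. The only fact it
quotes is the spectral gap, in the form of the Poincar\'e inequality
\eqref{gap}. The point is that a sector of radius $t$ has straight sides of
length only $t$. Smoothing across the sides at unit scale therefore costs
almost nothing, and the smoothed indicator function of the growing sector
almost solves the wave equation $(\partial_t^2-\partial_t-\Delta)f=0$. The
defect is so small that its sum over $\G$ can be estimated trivially, cusps or
not. An energy inequality then shows that the sum of $f$ over $\G$ stays close
to its mean.

Counting lattice points with the wave equation is an idea of Lax and Phillips
\cite{LP}, who applied it to balls, and for $s=1/2$ the energy used here is
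theirs. Related operator methods appear in \cite{KL,Lutsko}. Treating an
average as the solution of a differential equation in $t$ with a small forcing
term goes back to Ratner \cite{Ratner} and Burger \cite{Burger}. Corso and
Ravotti \cite{CR} do this for circular arcs on compact surfaces, one
eigenfunction at a time. Comparing the count at one point with smoothed counts
at nearby points is a standard device \cite{DRS,EM,GN}. What we add is the
observation that the energy inequality can be applied directly to the smoothed
sector.

The argument does not require the vertex of the sector to be the centre of the
disc. It therefore also covers the second counting function of \cite{RT},
\begin{equation*}
  \mathscr N^I_\G(R,z_0,z_1,w)=\#\{\g\in\G \mid d(z_1,\g w)\le R,\
  \varphi_{z_0,w}(\g)\in I\}.
\end{equation*}
Writing $z_j=x_j+iy_j$, $D=x_1-x_0$ and $\theta=2\pi\omega$, let
\begin{equation*}
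  \rho_{z_0,z_1}(\omega)=
  \frac{2y_0y_1}{(D^2+y_0^2+y_1^2)(1-\cos\theta)+2y_0^2\cos\theta
  +2Dy_0\sin\theta}.
\end{equation*}
The following is \cite[Theorem 3]{RT}, with the exponent \eqref{alpha}.

\begin{theorem}\label{offcentre}
Let $K\subset\HH$ be compact. As $R\to\infty$,
\begin{equation*}
  \frac{\mathscr N^I_\G(R,z_0,z_1,w)}{N_\G(R,z_1,w)}
  =\int_I\rho_{z_0,z_1}(\omega)\,d\omega+O\bigl(R^3e^{(\alpha-1)R}\bigr),
\end{equation*}
uniformly for $z_0,z_1,w\in K$ and for all intervals $I\subset\R/\Z$.
\end{theorem}

Boca \cite{Boca} had treated the principal congruence groups, with $w=z_1$ and
opposite directions identified, and had obtained the exponent $7/8$. For these
groups Selberg's theorem $\lambda\ge3/16$ \cite{Selberg} gives $\alpha\le5/6$.
Theorem \ref{offcentre}, applied to $I$ and $I+1/2$, thus recovers Boca's
result together with its error term.

\section{Effective equidistribution in sectors}

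We replace $\G$ by its image in $\mathrm{PSL}_2(\R)$, which divides every count
by $\kappa_\G$ and leaves the ratios unchanged. Fix $z_0,z_1,w\in K$ and an
interval $I$. All functions are real-valued, and all implied constants depend
only on $\G$ and $K$.

Let $\mu$ be hyperbolic area. The closed disc $B(z,t)$ with centre $z$ and
radius $t$ has area $2\pi(\cosh t-1)$. We write $B_t=B(z_1,t)$ and
$r=r(z)=d(z_1,z)$. On functions of $r$ alone the hyperbolic Laplacian is
$\Delta=\partial_r^2+\coth r\,\partial_r$. The norm and inner product of
$L^2(\G\backslash\HH)$ are written $\norm{\cdot}$ and $\inprod{\cdot}{\cdot}$,
and the norm of $L^2(\HH)$ is written $\norm{\cdot}_\HH$.

The spectrum of $-\Delta$ on $L^2(\G\backslash\HH)$ below $1/4$ consists of
finitely many eigenvalues, and the kernel consists of the constants
\cite[Chapters 4 and 7]{Iwaniec}. Hence
\begin{equation}\label{gap}
  \norm{\nabla U}^2\ge\lambda\norm U^2
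\end{equation}
for every smooth $\G$-invariant $U$ which has mean zero and is constant outside
a compact subset of $\G\backslash\HH$.

For a bounded, compactly supported function $f$ on $\HH$ put
$Pf(z)=\sum_{\g\in\G}f(\g z)$. By unfolding, $Pf$ has mean
$V^{-1}\int_\HH f\,d\mu$. If $f$ is smooth, then $\Delta Pf=P\Delta f$ and
$\abs{\nabla Pf}\le P\abs{\nabla f}$. We begin with the trivial bounds.

\begin{lemma}\label{trivial}
If $f$ is supported in $B_t$ and $U$ is $\G$-invariant, then
\begin{equation*}
  \norm{Pf}\ll e^{t/2}\norm f_\HH,\qquad
  \int_{B(w,1)}U^2\,d\mu\ll\norm U^2.
\end{equation*}
\end{lemma}

\begin{proof}
Let $p\in K$ and $z\in\HH$. If $\g z\in B(p,t)$, then
$B(\g^{-1}p,1)\subset B(z,t+1)$. No point lies in more than
$\#\{\g\mid d(K,\g K)\le2\}=O(1)$ of the discs $B(\g^{-1}p,1)$. Comparing
areas, we get $P\one_{B(p,t)}(z)\ll e^t$ for all $z\in\HH$. With $p=z_1$, the
Cauchy--Schwarz inequality gives $(Pf)^2\ll e^tP(f^2)$, and the first bound
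follows by unfolding. The integral in the second bound equals
$\int_{\G\backslash\HH}U^2\,P\one_{B(w,1)}\,d\mu$, so we take $p=w$ and $t=1$.
\end{proof}

Let $S\subset\HH$ be the infinite sector of points whose normalized angle at
$z_0$ lies in $I$. Its boundary is contained in a union $L$ of two geodesic
rays from $z_0$. Put $L_a=\{z\mid d(z,L)\le a\}$. Each ray meets $B_{t+3}$ in a
segment of length at most $2t+6$. For $t\ge1$ the set $L_3\cap B_t$ is
therefore covered by $O(t)$ discs of radius $4$, and has area $O(t)$.

To smooth the sector, fix a smooth kernel $k(z,\xi)\ge0$ which depends only on
$d(z,\xi)$, vanishes for $d(z,\xi)\ge1$, and has $\int_\HH k(z,\xi)\,d\mu(\xi)=1$.
Define
\begin{equation*}
  \psi^-(z)=\int_{S\setminus L_2}k(z,\xi)\,d\mu(\xi),\qquad
  \psi^+(z)=\int_{S\cup L_2}k(z,\xi)\,d\mu(\xi).
\end{equation*}
These functions are smooth, with values in $[0,1]$. The disc $B(z,2)$ lies in
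$S\cup L_2$ if $z\in S$, and misses $S\setminus L_2$ if $z\notin S$. Hence
\begin{equation}\label{sides}
  \psi^-(z')\le\one_S(z)\le\psi^+(z')\qquad\text{whenever }d(z,z')\le1.
\end{equation}
Let $\psi$ be either of $\psi^\pm$. Both $\abs{\nabla\psi}$ and
$\abs{\Delta\psi}$ are $O(1)$, because the integrals of $\abs{\nabla_zk}$ and
$\abs{\Delta_zk}$ over $\xi\in\HH$ do not depend on $z$. Outside $L_3$ the
function $\psi$ is locally constant and equal to $\one_S$. Thus
\begin{equation}\label{thin}
  \int_{B_t}\bigl(\abs{\psi-\one_S}+\abs{\nabla\psi}^2+\abs{\Delta\psi}^2\bigr)
  \,d\mu\ll t\qquad(t\ge1).
\end{equation}

Now let $R\ge2$ and $0<\delta\le1/R$. Choose a smooth $h:\R\to[0,1]$ with $h=1$
on $(-\infty,0]$, $h=0$ on $[\delta,\infty)$ and $\abs{h'}\le2/\delta$. For
$1\le t\le R+1$ put
\begin{equation*}
  f_t(z)=\psi(z)\,h(r(z)-t),\qquad U_t=Pf_t-\frac1V\int_\HH f_t\,d\mu.
\end{equation*}
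The function $f_t$ is supported in $B_{t+1}$. It is smooth in $(t,z)$, since
$h(r-t)=1$ near $z_1$. The next lemma is the main step.

\begin{lemma}\label{energy}
For $1\le t\le R+1$ we have
$\norm{U_t}+\norm{\nabla U_t}\ll R^2\delta^{-1/2}e^{st}$.
\end{lemma}

\begin{proof}
Let $g_t=(\partial_t^2-\partial_t-\Delta)f_t$. The terms containing $h''$
cancel, leaving
\begin{equation*}
  g_t=-h(r-t)\,\Delta\psi-h'(r-t)\bigl(2\partial_r\psi+(\coth r-1)\psi\bigr).
\end{equation*}
Where $h'(r-t)\ne0$ we have $r\ge1$, so $\coth r-1\ll e^{-2r}$. We square and
integrate, first in $t$. From $\int_\R (h')^2\ll1/\delta$ and \eqref{thin} we
get
\begin{equation}\label{defect}
  \int_1^{R+1}\norm{g_t}_\HH^2\,dt
  \ll\int_{B_{R+2}}\Bigl(R\abs{\Delta\psi}^2
  +\frac{\abs{\nabla\psi}^2+e^{-4r}}{\delta}\Bigr)d\mu
  \ll R^2+\frac R\delta\ll\frac R\delta.
\end{equation}

Put $W=e^{-st}U_t$, and let a dot denote $\partial_t$. Since $\lambda=s(1-s)$,
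summing the definition of $g_t$ over $\G$ gives
\begin{equation*}
  \ddot W+(2s-1)\dot W-\Delta W-\lambda W=e^{-st}Pg_t+c(t),
\end{equation*}
where $c(t)$ does not depend on $z$. Consider the energy
\begin{equation*}
  E(t)=\|\dot W\|^2+\norm{\nabla W}^2-\lambda\norm W^2.
\end{equation*}
By \eqref{gap} we have $E\ge\|\dot W\|^2$. Green's formula applies because
$\nabla W$ has compact support modulo $\G$, and $\dot W$ is orthogonal to
$c(t)$ because it has mean zero. Therefore
\begin{align*}
  \dot E&=2\inprod{\dot W}{\ddot W-\Delta W-\lambda W}\\
  &=-2(2s-1)\|\dot W\|^2+2e^{-st}\inprod{\dot W}{Pg_t}
  \le C\sqrt E\,\norm{g_t}_\HH
\end{align*}
with $C=O(1)$, where the last step uses $s\ge1/2$ and Lemma \ref{trivial}.

At $t=1$ the functions $f_t$, $\partial_tf_t$ and $\abs{\nabla f_t}$ are
supported in $B_2$ and are $O(1+\abs{h'(r-1)})$. Their norms in $L^2(\HH)$ are
thus $O(\delta^{-1/2})$. Subtracting the mean does not increase the norm, so
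Lemma \ref{trivial} gives $E(1)+\norm{W(1)}^2\ll1/\delta$.

Let $M$ be the maximum of $\sqrt E$ on $[1,R+1]$. Integrating the bound for
$\dot E$ and using Cauchy--Schwarz with \eqref{defect}, we find
\begin{equation*}
  M^2\le E(1)+CM\int_1^{R+1}\norm{g_t}_\HH\,dt\ll\delta^{-1}+MR\delta^{-1/2}.
\end{equation*}
Hence $M\ll R\delta^{-1/2}$. As $\|\dot W\|\le M$, it follows that
$\norm W\le\norm{W(1)}+RM\ll R^2\delta^{-1/2}$. Finally
$\norm{\nabla W}^2\le M^2+\lambda\norm W^2$, so $\norm{\nabla W}$ obeys the
same bound.
\end{proof}

To use this near the point $w$ we need a familiar inequality, a borderline case
of the Sobolev inequality in two dimensions.

\begin{lemma}\label{circle}
Let $U$ be smooth and $\G$-invariant, and let $m(u)$ be its mean over the
circle of radius $u$ about $w$. For $0<\delta\le1/2$,
\begin{equation*}
  \abs{m(\delta)}\ll\sqrt{\log(1/\delta)}\,\bigl(\norm U+\norm{\nabla U}\bigr).
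\end{equation*}
\end{lemma}

\begin{proof}
We have $(1-\delta)m(\delta)=\int_\delta^1\bigl(m(u)-(1-u)m'(u)\bigr)du$. The
circle of radius $u$ has length $2\pi\sinh u$, so
\begin{equation*}
  \abs{m(\delta)}\ll\int_{\delta\le d(w,z)\le1}
  \frac{\abs{U(z)}+\abs{\nabla U(z)}}{\sinh d(w,z)}\,d\mu(z).
\end{equation*}
Now apply Cauchy--Schwarz, the bound
$\int_\delta^1du/\sinh u\le\log(1/\delta)$, and the second part of Lemma
\ref{trivial} for $U$ and $\abs{\nabla U}$.
\end{proof}

We can now count the orbit points in the sector.

\begin{theorem}\label{sector}
For $R\ge2$,
\begin{equation*}
  \#\{\g\in\G\mid\g w\in S\cap B_R\}
  =\frac{\mu(S\cap B_R)}{V}+O\bigl(R^3e^{\alpha R}\bigr).
\end{equation*}
\end{theorem}

\begin{proof}
Call the left side $N$. Let $f^-$ be $f_{R-2\delta}$ formed with $\psi^-$, and
let $f^+$ be $f_{R+\delta}$ formed with $\psi^+$. If $d(z,z')\le\delta$, then
\eqref{sides} and the triangle inequality give
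$f^-(z')\le\one_{S\cap B_R}(z)\le f^+(z')$. Hence
\begin{equation*}
  Pf^-(w')\le N\le Pf^+(w')\qquad\text{whenever }d(w,w')=\delta.
\end{equation*}
Also $\int_\HH f^\pm\,d\mu=\mu(S\cap B_R)+O(R+\delta e^R)$, by \eqref{thin} and
because the annulus $\abs{r-R}\le2\delta$ has area $O(\delta e^R)$. Averaging
over $w'$ and applying Lemmas \ref{energy} and \ref{circle}, we obtain
\begin{equation*}
  N=\frac{\mu(S\cap B_R)}{V}
  +O\Bigl(R+\delta e^R+R^2\delta^{-1/2}e^{sR}\sqrt{\log(1/\delta)}\Bigr).
\end{equation*}
The choice $\delta=R^{-1}e^{-2(1-s)R/3}$ gives the result.
\end{proof}

To deduce Theorem \ref{main}, apply Theorem \ref{sector} with $(z_0,z_0,z_1)$
in place of $(z_0,z_1,w)$. The vertex is then the centre of the disc, so
$\mu(S\cap B_R)=2\pi\abs I(\cosh R-1)$ and
\begin{equation}\label{count}
  N^I_\G(R,z_0,z_1)=\frac{\pi\abs I}{V}e^R+O\bigl(R^3e^{\alpha R}\bigr).
\end{equation}
Dividing by the case $I=\R/\Z$ proves Theorem \ref{main}.\qed

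\section{Proof of Theorem \ref{offcentre}}

Theorem \ref{sector} already estimates $\mathscr N^I_\G(R,z_0,z_1,w)$, so only
the area of $S\cap B_R$ remains to be computed. Let $(u,\theta)$, with
$\theta=2\pi\omega$, be geodesic polar coordinates about $z_0$. They are given
by
\begin{equation}\label{polar}
  \frac{z-z_0}{z-\overline{z_0}}=e^{i\theta}\tanh\frac u2.
\end{equation}
Let $z_1$ have coordinates $(a,\theta_1)$, and put
\begin{equation*}
  q(\theta)=\cosh a-\sinh a\cos(\theta-\theta_1).
\end{equation*}
Then $a=O(1)$ and $e^{-a}\le q\le e^a$. Since $0<\cosh u-\sinh u\le1$, the law
of cosines gives
\begin{equation*}
  \cosh d(z_1,z)=\cosh u\cosh a-\sinh u\sinh a\cos(\theta-\theta_1)
  =q(\theta)\cosh u+O(1).
\end{equation*}
In the variable $v=\cosh u\ge1$ we have $d\mu=2\pi\,dv\,d\omega$. For each
$\theta$, the set of $v$ for which $z\in B_R$ has measure
$\cosh R/q(\theta)+O(1)$. Therefore
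\begin{equation}\label{area}
  \mu(S\cap B_R)=\pi e^R\int_I\frac{d\omega}{q(2\pi\omega)}+O(1).
\end{equation}

Let $\zeta$ be the value of \eqref{polar} at $z=z_1$. Then
\begin{align*}
  \cosh a&=\frac{1+\abs\zeta^2}{1-\abs\zeta^2}
  =\frac{D^2+y_0^2+y_1^2}{2y_0y_1},\\
  e^{i\theta_1}\sinh a&=\frac{2\zeta}{1-\abs\zeta^2}
  =\frac{D^2-y_0^2+y_1^2-2iDy_0}{2y_0y_1}.
\end{align*}
It follows that
\begin{equation*}
  2y_0y_1\,q(\theta)=(D^2+y_0^2+y_1^2)(1-\cos\theta)+2y_0^2\cos\theta
  +2Dy_0\sin\theta,
\end{equation*}
that is, $1/q(2\pi\omega)=\rho_{z_0,z_1}(\omega)$. By \eqref{area} and Theorem
\ref{sector},
\begin{equation*}
  \mathscr N^I_\G(R,z_0,z_1,w)
  =\frac{\pi e^R}{V}\int_I\rho_{z_0,z_1}(\omega)\,d\omega
  +O\bigl(R^3e^{\alpha R}\bigr).
\end{equation*}
By \eqref{count} we have $N_\G(R,z_1,w)=\pi e^R/V+O(R^3e^{\alpha R})$, and
Theorem \ref{offcentre} follows on dividing.\qed

\begin{thebibliography}{99}

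\bibitem{Boca}
F.~P. Boca.
\newblock Distribution of angles between geodesic rays associated with
hyperbolic lattice points.
\newblock {\em Q. J. Math.}, 58(3):281--295, 2007.

\bibitem{BKS}
J.~Bourgain, A.~Kontorovich, and P.~Sarnak.
\newblock Sector estimates for hyperbolic isometries.
\newblock {\em Geom. Funct. Anal.}, 20(5):1175--1200, 2010.

\bibitem{Burger}
M.~Burger.
\newblock Horocycle flow on geometrically finite surfaces.
\newblock {\em Duke Math. J.}, 61(3):779--803, 1990.

\bibitem{CR}
E.~Corso and D.~Ravotti.
\newblock Large hyperbolic circles.
\newblock arXiv:2208.07771.

\bibitem{DRS}
W.~Duke, Z.~Rudnick, and P.~Sarnak.
\newblock Density of integer points on affine homogeneous varieties.
\newblock {\em Duke Math. J.}, 71(1):143--179, 1993.

\bibitem{EM}
A.~Eskin and C.~McMullen.
\newblock Mixing, counting, and equidistribution in Lie groups.
\newblock {\em Duke Math. J.}, 71(1):181--209, 1993.

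\bibitem{Good}
A.~Good.
\newblock {\em Local analysis of Selberg's trace formula}, volume 1040 of
{\em Lecture Notes in Mathematics}.
\newblock Springer-Verlag, Berlin, 1983.

\bibitem{GN}
A.~Gorodnik and A.~Nevo.
\newblock Counting lattice points.
\newblock {\em J. Reine Angew. Math.}, 663:127--176, 2012. arXiv:0903.1515.

\bibitem{Iwaniec}
H.~Iwaniec.
\newblock {\em Spectral methods of automorphic forms}, volume~53 of
{\em Graduate Studies in Mathematics}.
\newblock American Mathematical Society, Providence, RI, second edition, 2002.

\bibitem{KL}
A.~Kontorovich and C.~Lutsko.
\newblock Effective counting in sphere packings.
\newblock arXiv:2205.13004.

\bibitem{LP}
P.~D. Lax and R.~S. Phillips.
\newblock The asymptotic distribution of lattice points in Euclidean and
non-Euclidean spaces.
\newblock {\em J. Funct. Anal.}, 46(3):280--350, 1982.

\bibitem{Lutsko}
C.~Lutsko.
\newblock An abstract spectral approach to horospherical equidistribution.
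\newblock arXiv:2211.01900.

\bibitem{Nicholls}
P.~Nicholls.
\newblock A lattice point problem in hyperbolic space.
\newblock {\em Michigan Math. J.}, 30(3):273--287, 1983.

\bibitem{Ratner}
M.~Ratner.
\newblock The rate of mixing for geodesic and horocycle flows.
\newblock {\em Ergodic Theory Dynam. Systems}, 7(2):267--288, 1987.

\bibitem{RT}
M.~S. Risager and J.~L. Truelsen.
\newblock Distribution of angles in hyperbolic lattices.
\newblock {\em Q. J. Math.}, 61(1):117--133, 2010. arXiv:0803.1584.

\bibitem{Selberg}
A.~Selberg.
\newblock On the estimation of Fourier coefficients of modular forms.
\newblock In {\em Proc. Sympos. Pure Math.}, volume VIII, pages 1--15.
American Mathematical Society, Providence, RI, 1965.

\end{thebibliography}

\end{document}
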